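\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\title{Ribbon categories of rank 3: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} We give a short proof of Ostrik's theorem that exactly seven
fusion categories with three simple objects admit a ribbon structure. The
modular case comes down to one identity and the triangle inequality.
\end{abstract}
\maketitle

\section{Introduction}
We work with fusion categories, in the sense of \cite{ENO}, over an
algebraically closed field $\Bbbk$ of characteristic 0. A fusion category has
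rank $r$ if it has $r$ simple objects up to isomorphism, and it is pre-modular
if it is equipped with a ribbon structure. The purpose of this note is to give
a short proof of the following theorem of Ostrik \cite{O1}.

\smallskip
{\bf Main Theorem.} Up to tensor equivalence, precisely seven fusion categories
of rank 3 can be given a ribbon structure.
\smallskip

They are listed in Section 4.4. The difficulty is to bound the fusion
multiplicities of a modular category with self-dual simple objects $\be,X,Y$.
Write $X\otimes Y=kX\oplus lY$, let $x,y$ be the dimensions of $X,Y$, and let
$s$ be the $(X,Y)$ entry of the $\tilde S$-matrix. Our starting point is the
identity
$$(k-l)(x+y)=(s-1)\,\frac{kx-ly}{s}.$$
For positive $x,y$ the triangle inequality bounds the last factor by 1, while
$|s-1|<x+y$. So $k=l$, and associativity then gives $k=l=1$. Unless the fusion
rules are those of the Ising model, we obtain positivity by passing to the
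largest conjugate of the algebraic integer $xy/s$. The argument takes about a
page (Section 3.4). It needs neither the Galois group of the fusion ring nor
any unitarity assumption.

The proof in \cite{O1} runs through the possible actions of the Galois group on
the characters of the fusion ring, and solves a Diophantine problem for each.
One infinite family survives, and is removed by applying the triangle
inequality to a formula for $s$ in terms of the twists. We use the same formula,
but at the outset. We also keep the notation of \cite{O1} and its division into
symmetric, modular and intermediate cases. The modular fusion rules were found
earlier, under unitarity assumptions, in \cite{CP}. The work closest to ours is
that of Rowell, Stong and Wang \cite[Theorem 3.2]{RSW}. Our first step, which
solves the orthogonality relations and gives $xy/s=1\pm\sqrt{\dim\cC}$, is
theirs, and they make systematic use of ``twist inequalities''. They continue by
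distinguishing cases according to how the characteristic polynomials of the
fusion matrices factor over $\BQ$. More general classifications rest on heavier
tools: the Drinfeld center for pivotal categories of rank 3 \cite{O2}, and
congruence representations for modular categories with at most three twists
\cite{S}.

To our knowledge, the way Section 3.4 uses the identity above and the
conjugates of $xy/s$ is new. The remaining sections follow known arguments. In
the intermediate case we specialize the method of Thornton \cite{T}, and, as in
\cite{O1}, we quote the classification of categories with $sl(2)$ fusion rules
once the fusion rules have been determined.

\section{Recollections}
Here we state the general results that will be used.

\subsection{Dimensions and the $\tilde S$-matrix} Let $\cC$ be a ribbon fusion
category with braiding $c$. Let $V_i$ be its simple objects, with dimensions
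$d_i$, twists $\theta_i$ and fusion multiplicities $N_{ij}^p$. The following
facts can be found in \cite[\S3.1]{BK} and \cite[Chapter 8]{EGNO}.

(a) Dimension is a ring homomorphism $K(\cC)\to\Bbbk$, and $d_i\ne0$. The
$\theta_i$ are roots of unity (Vafa's theorem).

(b) The matrix
$\tilde S_{ij}=\theta_i^{-1}\theta_j^{-1}\sum_pN_{i^*j}^p\theta_pd_p$ is
symmetric, and for each $i$ the map $\phi_i:V_j\mapsto\tilde S_{ij}/d_i$ is a
ring homomorphism $K(\cC)\to\Bbbk$.

(c) One calls $\cC$ modular if $\tilde S$ is invertible. Then the $\phi_i$
identify $K(\cC)\otimes\Bbbk$ with a product of copies of $\Bbbk$, so
multiplication by $V_j$ has eigenvalues $\phi_i(V_j)$, counted with
multiplicity. If moreover all $V_i$ are self-dual, then $\tilde S^2$ is a
scalar matrix.

\subsection{Degenerate and pointed categories} The objects $U$ such that
$c_{V,U}c_{U,V}$ is the identity for all $V$ form a symmetric fusion
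subcategory $\cC'$.

(a) $\cC$ is modular if and only if $\cC'$ has rank 1
\cite[Corollary 2.16]{Mu}.

(b) A symmetric fusion category is tensor equivalent to $\Rep(G)$ for a finite
group $G$ \cite{De}.

(c) A braided fusion category whose simple objects form a group $G$ is
determined by the quadratic form $g\mapsto c_{g,g}$. If $|G|$ is odd, the form
comes from a bicharacter, so the category is tensor equivalent to $\Rep(G)$
\cite[\S8.4]{EGNO}.

(d) Suppose that $\cC'\simeq\Rep(G)$ as braided categories, and let $A\in\cC'$
be the algebra of functions on $G$. The $A$-modules in $\cC$ form a braided
fusion category $\cD$ with an action of $G$, and $\cC$ is equivalent to the
equivariantization $\cD^G$. The forgetful functor $\cD^G\to\cD$ corresponds to
$F(U)=A\otimes U$ \cite[\S4.2, Theorem 4.18]{DGNO}. Every simple object of $\cD$
occurs in $F(U)$ for some simple $U$, and the simple constituents of such an
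$F(U)$ form a single $G$-orbit.

\subsection{Categories of type $A$} Let $V$ be a self-dual simple object of a
fusion category. Morphisms $e:V\otimes V\to\be$ and $i:\be\to V\otimes V$
satisfying the rigidity axioms are unique up to
$(e,i)\mapsto(\lambda e,\lambda^{-1}i)$. So the scalar $\delta(V)=e\circ i$ is
preserved by tensor equivalences.

Let $r\ge4$. A fusion category has type $A_{r-1}$ if its simple objects can be
listed as $V_0=\be,V_1,\dots,V_{r-2}$ so that
$V_1\otimes V_j=V_{j-1}\oplus V_{j+1}$, where $V_{-1}=V_{r-1}=0$. By
\cite[Chapter 8]{FK} and \cite{KW} (see \cite{EM} for a summary), such a
category is determined by $\delta=\delta(V_1)$. The values that occur are
$$\delta=2\cos(j\pi/r),\qquad 0<j<r,\quad \gcd(j,r)=1.$$
The corresponding category $\cT(\delta)$ is the semisimple quotient of the
Temperley--Lieb category, and it admits a ribbon structure. Its even part
$\cT(\delta)_0$, spanned by the $V_j$ with $j$ even, is a fusion subcategory of
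global dimension $r/(4-\delta^2)$. These results are stated over $\BC$. They
hold over $\Bbbk$ because fusion categories and tensor functors are defined over
$\bar\BQ$ \cite[\S9.1]{EGNO}.

\section{Ribbon categories of rank 3 and their based rings}
In this section $\cC$ is a ribbon fusion category with simple objects
$\be,X,Y$.

\subsection{} The following observation will be used twice (compare
\cite[\S3.1]{O2} and \cite[\S4]{T}).

\smallskip
{\bf Lemma.} Let $\cD$ be a braided fusion category of rank 3 whose nontrivial
simple objects $U,V$ have the same Frobenius--Perron dimension $t$. Then $\cD$
is tensor equivalent to $\Rep(\BZ/3\BZ)$.

{\bf Proof.} The unit object occurs once in $U\otimes U^*$ and does not occur
in $U\otimes V^*$. So $t^2=1+pt=qt$ for some integers $p,q$. Thus $t=q$ is a
positive integer dividing 1, and $U,V$ are invertible. Now apply 2.2(c).
$\square$
\smallskip

If $X^*\cong Y$, the Lemma gives $\cC\simeq\Rep(\BZ/3\BZ)$. From now on we
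assume that $X$ and $Y$ are self-dual. By Frobenius reciprocity there are
nonnegative integers $k,l,m,n$ with
$$X^2=1+mX+kY,\qquad XY=YX=kX+lY,\qquad Y^2=1+lX+nY.$$
We denote this based ring by $K(k,l,m,n)$. The coefficient of 1 in
$(XY)^2=X^2Y^2$ gives
$$k^2+l^2=1+lm+kn.\eqno(*)$$
In particular, $k=0$ forces $l=1$ and $m=0$. Interchanging $X$ and $Y$
interchanges $k$ with $l$ and $m$ with $n$. We go through the three possible
ranks of $\cC'$.

\subsection{Symmetric categories} Suppose that $\cC'=\cC$. By 2.2(b),
$\cC\simeq\Rep(G)$, where $G$ has three conjugacy classes. The class equation
reads $1=1/p+1/q+1/|G|$, where $p\le q\le|G|$ are orders of centralizers. Its
solutions are $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. Among the groups of order 3, 4
or 6, only $\BZ/3\BZ$ and $S_3$ have three classes. Since $X$ and $Y$ are
self-dual, we obtain

\smallskip
{\bf Proposition.} If $\cC'$ has rank 3, then $\cC\simeq\Rep(S_3)$.

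\subsection{Intermediate categories} Suppose that $\cC'$ has rank 2, with simple
objects $\be$ and $X$. Then $k=0$, so $X\otimes X=\be$ and $X\otimes Y=Y$. Hence
$d_X=1$. As $X\in\cC'$, we have
$\theta_Y=\theta_{X\otimes Y}=\theta_X\theta_Y$, so $\theta_X=1$. The scalar
$c_{X,X}$ has trace $\theta_Xd_X=1$, so it equals 1. By 2.2(c),
$\cC'\simeq\Rep(\BZ/2\BZ)$ as braided categories.

Apply 2.2(d) with $A=\be\oplus X$. We have $F(X)=F(\be)=\be$. The adjunction
$$\Hom_{\cD}(F(U),F(Y))=\Hom_{\cC}(U,A\otimes Y)=\Hom_{\cC}(U,Y\oplus Y)$$
shows that $F(Y)$ does not contain $\be$ and that $\dim\End F(Y)=2$. So $\cD$
has exactly two nontrivial simple objects, the summands of $F(Y)$. They are
interchanged by $\BZ/2\BZ$ and therefore have the same Frobenius--Perron
dimension. Lemma 3.1 now yields

\smallskip
{\bf Proposition.} If $\cC'$ has rank 2, then
$\cC\simeq\Rep(\BZ/3\BZ)^{\BZ/2\BZ}$ for an action of $\BZ/2\BZ$ that
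interchanges the two nontrivial simple objects.

\subsection{Modular categories} Suppose that $\cC'$ has rank 1, so that $\cC$ is
modular. Write the $\tilde S$-matrix and the matrices of multiplication by $X$
and $Y$ as
$$\tilde S=\begin{pmatrix}1&x&y\\x&a&s\\y&s&b\end{pmatrix},\qquad
N_X=\begin{pmatrix}0&1&0\\1&m&k\\0&k&l\end{pmatrix},\qquad
N_Y=\begin{pmatrix}0&0&1\\0&k&l\\1&l&n\end{pmatrix}.$$
By 2.1(c), the eigenvalues of $N_X$ are $x,\,a/x,\,s/y$ and those of $N_Y$ are
$y,\,s/x,\,b/y$. Both are symmetric integer matrices, so $x,y,s,a,b$ are totally
real algebraic integers. Taking determinants, we get $l=-as/y$ and $k=-bs/x$.
The first row of $\tilde S$ is orthogonal to the other two, so $a=-1-ys/x$ and
$b=-1-xs/y$. Therefore
$$k=\frac sx+\frac{s^2}y,\qquad l=\frac sy+\frac{s^2}x.\eqno(1)$$
In particular $s\ne0$, by $(*)$. From (1) we read off
$$k-l=(s^2-s)\,\frac{x-y}{xy},\qquad kx-ly=s^2\,\frac{x^2-y^2}{xy},$$
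and hence
$$(k-l)(x+y)=(s-1)\,\frac{kx-ly}s.\eqno(2)$$

Put $w=xy/s$. Substituting (1) into $xy=kx+ly$ and multiplying by $xy/s^2$, we
find
$$w^2-2w=x^2+y^2.\eqno(3)$$
So $w$ is a nonzero totally real algebraic integer. Its norm is a nonzero
integer, so we can embed $\bar\BQ\subset\Bbbk$ into $\BC$ in such a way that
$|w|\ge1$. We fix such an embedding.

\smallskip
{\bf Case 1.} $|w|=1$. By (3), $w=-1$ and $x^2+y^2=3$; say $y^2>1$. Since
$s/x=-y$, the eigenvalues of $N_Y$ are $y$, $-y$ and its trace $k+n$. Taking the
determinant gives $k=y^2(k+n)$, which is possible only if $k=n=0$. Thus
$K(\cC)=K(0,1,0,0)$.

\smallskip
{\bf Case 2.} $|w|>1$. By 2.1(b) we have $s=kx\theta_Y^{-1}+ly\theta_X^{-1}$,
and the twists have absolute value 1. So the triangle inequality gives
$$\bigl|\,|kx|-|ly|\,\bigr|\le|s|<|xy|=|kx+ly|.$$
Comparing the two ends, we see that $kx$ and $ly$ are nonzero and of the same
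sign. Hence $k,l\ge1$ and $xy>0$, and then $kx+ly=xy$ shows that $x,y>0$. The
first inequality now reads $|kx-ly|\le|s|$, so by (2)
$$|k-l|\,(x+y)\le|s-1|.$$
As $k/y+l/x=1$, one of $x,y$ is at least 2; say $y\ge2$. The first and third
rows of $\tilde S$ have the same length, so $s^2+b^2=1+x^2$ and $|s|<1+x$.
Therefore $|s-1|<x+2\le x+y$, and we conclude that $k=l$. Now $(*)$ becomes
$k(2k-m-n)=1$, whence $k=l=1$ and $m+n=1$.

\smallskip
The two cases together give

\smallskip
{\bf Proposition.} If $\cC'$ has rank 1, then, up to interchanging $X$ and $Y$,
the ring $K(\cC)$ is $K(0,1,0,0)$ or $K(1,1,0,1)$.

\section{Identification of the categories}
It remains to identify the categories in Propositions 3.3 and 3.4.

\subsection{} Let $\cC$ be as in Proposition 3.3. The action of $\BZ/2\BZ$
consists of a tensor autoequivalence $T$ of $\Rep(\BZ/3\BZ)$ and a tensor
isomorphism $\gamma:T^2\to\Id$ with $T\gamma=\gamma T$. Since
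$H^2(\BZ/3\BZ,\Bbbk^\times)=0$, we may take $T$ to be the strict functor induced
by inversion. Then $\gamma$ is a character of the group of simple objects. It is
invariant under inversion, so it is trivial. The action is therefore the
standard one, and $\cC\simeq\Rep(\BZ/3\BZ\rtimes\BZ/2\BZ)=\Rep(S_3)$.

\subsection{} Let $K(\cC)=K(0,1,0,0)$. The list $\be,Y,X$ shows that $\cC$ has
type $A_3$. So $\cC$ is $\cT(\sqrt2)$ or $\cT(-\sqrt2)$. These two categories are
distinguished by the value of $\delta$ on the unique non-invertible simple
object.

\subsection{} Let $K(\cC)=K(1,1,0,1)$, that is, $X^2=1+Y$, $XY=X+Y$ and
$Y^2=1+X+Y$. Let $g$ be the nontrivial simple object of
$\Vect_{\BZ/2\BZ}^\omega$, the category of $\BZ/2\BZ$-graded spaces with
associator $\omega$. The two classes of $\omega$ give $\delta(g)=1$ and
$\delta(g)=-1$. The list
$$\be,\quad X\boxtimes g,\quad Y,\quad Y\boxtimes g,\quad X,\quad g$$
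shows that $\cC\boxtimes\Vect_{\BZ/2\BZ}^\omega$ has type $A_6$, with even part
$\cC$. Since $\delta(X\boxtimes g)=\delta(X)\delta(g)$, we can choose $\omega$
to give this number either sign. Hence $\cC\simeq\cT(\delta)_0$ with
$\delta=2\cos(j\pi/7)$ and $j\in\{1,2,3\}$. These three categories have rank 3
and distinct global dimensions $7/(4-\delta^2)$.

\subsection{} Every category found above admits a ribbon structure, being either
of the form $\Rep(G)$ or a fusion subcategory of some $\cT(\delta)$. Categories
with different based rings are inequivalent, and those with the same ring were
distinguished in 4.2 and 4.3. This completes the proof of the theorem, which we
restate with the list.

\smallskip
{\bf Main Theorem.} A fusion category of rank 3 can be given a ribbon structure
if and only if it is tensor equivalent to one of the seven pairwise inequivalent
categories
$$\Rep(\BZ/3\BZ),\qquad\Rep(S_3),\qquad\cT(\pm\sqrt2),\qquad
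\cT(2\cos(j\pi/7))_0\quad(j=1,2,3).$$

In the notation of \cite{O1}, the last five are $\Rep(\widehat{sl}(2)_2)$,
$\Rep(\widehat{so}(3)_5)$ and their Galois conjugates.

\smallskip
{\bf Remark.} The case of Section 3.3 does occur: $\Rep(S_3)$ has two
non-symmetric braidings, see \cite{T}. Section 4.4 of the 2005 preprint of
\cite{O1} overlooks these when it asserts that every braiding with the fusion
rules of $S_3$ is symmetric. Sections 3.3 and 4.1 above show that the count of
fusion categories is not affected.

\begin{thebibliography}{DGNO}
\bibitem[BK]{BK} B.~Bakalov, A.~Kirillov, Jr., {\em Lectures on tensor
categories and modular functors}, University Lecture Series 21, AMS, 2001.

\bibitem[CP]{CP} M.~Caselle, G.~Ponzano, {\em Analyticity, modular invariance
and the classification of three operator fusion algebras}, Phys. Lett. B
{\bf 242} (1990), 52--58.

\bibitem[De]{De} P.~Deligne, {\em Cat\'egories tensorielles}, Mosc. Math. J.
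{\bf 2} (2002), 227--248.

\bibitem[DGNO]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik, {\em On
braided fusion categories I}, Selecta Math. (N.S.) {\bf 16} (2010), 1--119.

\bibitem[EM]{EM} C.~Edie-Michell, S.~Morrison, {\em A field guide to categories
with $A_n$ fusion rules}, arXiv:1710.07362.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, {\em Tensor
categories}, Mathematical Surveys and Monographs 205, AMS, 2015.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik, {\em On fusion
categories}, Ann. of Math. {\bf 162} (2005), 581--642.

\bibitem[FK]{FK} J.~Fr\"ohlich, T.~Kerler, {\em Quantum groups, quantum
categories and quantum field theory}, Lecture Notes in Math. 1542, Springer,
1993.

\bibitem[KW]{KW} D.~Kazhdan, H.~Wenzl, {\em Reconstructing monoidal categories},
Adv. Soviet Math. {\bf 16}, Part 2 (1993), 111--136.

\bibitem[Mu]{Mu} M.~M\"uger, {\em On the structure of modular categories}, Proc.
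London Math. Soc. {\bf 87} (2003), 291--308.

\bibitem[O1]{O1} V.~Ostrik, {\em Pre-modular categories of rank 3}, Mosc. Math.
J. {\bf 8} (2008), 111--118; arXiv:math/0503564.

\bibitem[O2]{O2} V.~Ostrik, {\em Pivotal fusion categories of rank 3}, Mosc.
Math. J. {\bf 15} (2015), 373--396.

\bibitem[RSW]{RSW} E.~Rowell, R.~Stong, Z.~Wang, {\em On classification of
modular tensor categories}, Comm. Math. Phys. {\bf 292} (2009), 343--389.

\bibitem[S]{S} A.~Schopieray, {\em Modular fusion categories with few twists},
arXiv:2509.02501.

\bibitem[T]{T} J.~Thornton, {\em On braided near-group categories},
arXiv:1102.4640.
\end{thebibliography}
\end{document}
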